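\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\spt}{\operatorname{spt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Infinitesimal splitting implies UIH]{A short proof that infinitesimal splitting\\
implies universal infinitesimal Hilbertianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

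\begin{document}

\begin{abstract}
N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis proved that if blow-ups of Lipschitz
curves in a complete metric space $X$ split off a line, then $W^{1,2}(X,\mu)$ is a Hilbert
space for every boundedly finite Radon measure $\mu$. We give a short, elementary proof.
For Lipschitz functions $f$ and $g$ we write down upper gradients of $f+g$ and $f-g$,
independent of $\mu$, whose squares add up to $2(\Lip_a f)^2+2(\Lip_a g)^2$. The splitting
enters only through the formula for the median of a triangle, and one inequality in that
formula suffices.
\end{abstract}

\maketitle

\section{Introduction}

The Sobolev space $W^{1,2}(X,\mu)$ of a metric measure space is a Banach space whose norm
need not come from an inner product. When it does, $(X,\mu)$ is called
\emph{infinitesimally Hilbertian} \cite{Gig15}. This condition singles out the RCD-spaces
among spaces with synthetic lower Ricci curvature bounds. On some metric spaces it holds
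whichever measure one chooses.

\begin{definition}
We call a complete metric space $X$ \emph{universally infinitesimally Hilbertian (UIH)}
when $(X,\mu)$ is infinitesimally Hilbertian for each Radon measure $\mu$ that is finite
on bounded sets.
\end{definition}

This property was established for Euclidean spaces in \cite{GP21} (see also \cite{DLP20}),
for Riemannian and sub-Riemannian manifolds in \cite{LP20,LLP23}, for locally
$\mathrm{CAT}(\kappa)$-spaces in \cite{DGPS21}, and recently for metric surfaces with
property (ET) in \cite{LS26}. N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis found the
following general criterion, and our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{NPS25}}]\label{thm:main}
Every complete, weakly infinitesimally curve-splitting metric space is universally
infinitesimally Hilbertian.
\end{theorem}

The hypothesis means that one can assign to each $x\in X$ a Gromov--Hausdorff tangent or an
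ultratangent $(Y_x,o_x)$ in such a way that, for every Lipschitz curve $\gamma$ and
a.e.\ $t$, the blow-up $\gamma_\infty\colon\R\to Y_{\gamma(t)}$ of $\gamma$ at $t$ is a
\emph{splitting line}. That is, $Y_{\gamma(t)}$ is isometric to a product $\R\times Y'$,
with the $\ell^2$-product metric, in which the line $\gamma_\infty(\R)$ is a fibre
$\R\times\{z\}$. Tangents and blow-ups are recalled in Section \ref{sec:tangents}.

The proof in \cite{NPS25} bounds the minimal weak upper gradients of $f+g$ and $f-g$ for
Lipschitz functions $f,g$, and it rests on three theorems. The representation of minimal
weak upper gradients by a disintegrated measure on curves, due to Eriksson-Bique and
Soultanis \cite{ES24}, provides two almost optimal curves through almost every point. The
Hilbert factor theorem of Foertsch, Lytchak and Soultanis \cite{FLS25} places their
blow-ups in a common Euclidean plane. Finally, the density in energy of Lipschitz functions
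\cite{AGS13,EB23} gives the passage to Sobolev functions.

Our observation is that \emph{the second curve can be replaced by an arbitrary point}. A
unit-speed splitting line $\gamma_\infty$ with $\gamma_\infty(0)=o$ in a space $Y$
satisfies, with equality, the \emph{median inequality}
\begin{equation}\label{eq:median}
d_Y(y,\gamma_\infty(s))^2+d_Y(y,\gamma_\infty(-s))^2\le 2\,d_Y(y,o)^2+2s^2
\quad\text{for all }y\in Y,\ s\in\R.
\end{equation}
We differentiate $f+g$ along a given curve, and take for $y$ a nearby point where $f-g$ is
almost largest. Then \eqref{eq:median} and the Cauchy--Schwarz inequality show that
\[
\Big(2(\Lip_a f)^2+2(\Lip_a g)^2-\big(\lip^+(f-g)\big)^2\Big)^{1/2}
\]
is an upper gradient of $f+g$. Here $\lip^+(f-g)$ is the lower slope \eqref{eq:lip}, which
is an upper gradient of $f-g$ in any metric space. The parallelogram law follows by
integration. No optimal curves and no planes have to be found, so neither \cite{ES24} nor
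\cite{FLS25} is needed. The same argument proves a slightly stronger statement.

\begin{theorem}\label{thm:median}
Let $X$ be a complete metric space. Suppose that, for every unit-speed curve $\gamma$ in
$X$ and a.e.\ $t$, some blow-up of $\gamma$ at $t$ satisfies \eqref{eq:median}. Then $X$ is
universally infinitesimally Hilbertian.
\end{theorem}

Here the tangent need not split, and it may depend on $\gamma$ and $t$ as well as on the
point $\gamma(t)$. We recover the main application in \cite{NPS25}, and for Alexandrov
spaces we do so without a splitting theorem.

\begin{corollary}[{\cite[Corollary 1.4]{NPS25}}]\label{cor:curv}
The metric space underlying an $\mathrm{RCD}(K,N)$-space with $N<\infty$ is UIH. So is
every Alexandrov space with curvature bounded below, of finite or infinite dimension.
\end{corollary}

Two steps come from \cite[Section 5]{NPS25}: the reduction to an inequality for Lipschitz
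functions with asymptotic slopes on the right-hand side, and the Cauchy--Schwarz
computation, which we adapt from two lines to a line and a point. From the theory of
Sobolev spaces we use one standard fact, Lemma \ref{lem:ug}, which is a special case of the
density theorem \cite{AGS13,EB23} also used in \cite{NPS25}. Appendix \ref{app} contains a
direct proof of it, following Cheeger \cite{Che99} and Eriksson-Bique \cite{EB23}. Thus
Theorem \ref{thm:main} is proved here from the definitions and basic real analysis.

\section{Preliminaries}

\subsection{Sobolev spaces and upper gradients}
Throughout, $(X,d)$ is a complete metric space, not necessarily separable, and $\mu$ is a
Radon measure on $X$ that is finite on bounded sets. Balls $B_r(x)$ are open. We write
$\LIP_{bs}(X)$ for the real-valued Lipschitz functions with bounded support. The
\emph{asymptotic slope} of a Lipschitz function $f$ is the bounded upper semicontinuous
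function $\Lip_a f(x)=\inf_{r>0}\Lip(f|_{B_r(x)})$.

We use the same Sobolev space as \cite{NPS25}, namely that of \cite{AGS14}. The
\emph{Cheeger energy} of $f\in L^2(\mu)$ is
\[
E(f)=\inf\Big\{\liminf_{n\to\infty}\int(\Lip_a f_n)^2\ud\mu\ :\
f_n\in\LIP_{bs}(X),\ f_n\to f\text{ in }L^2(\mu)\Big\}.
\]
By a diagonal argument the infimum is attained and $E$ is lower semicontinuous on
$L^2(\mu)$. Moreover $E^{1/2}$ is a seminorm on $W^{1,2}(X,\mu)=\{E<\infty\}$, and this
space is complete for the norm $(\|f\|_{L^2(\mu)}^2+E(f))^{1/2}$. It is therefore a Hilbert
space precisely when $E$ satisfies the parallelogram law on it.

A \emph{unit-speed curve} is a rectifiable curve $\gamma\colon[0,L]\to X$ parametrized by
arc length. A Borel function $\rho\ge0$ is an \emph{upper gradient} of $u\colon X\to\R$ if
\[
|u(\gamma(L))-u(\gamma(0))|\le\int_0^L\rho(\gamma(t))\ud t
\]
for all such curves. When $u$ is Lipschitz, it suffices to check that
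$|(u\circ\gamma)'(t)|\le\rho(\gamma(t))$ for every unit-speed curve $\gamma$ and a.e.\ $t$.

\begin{lemma}[\cite{AGS13,EB23}; see Appendix \ref{app}]\label{lem:ug}
If $\rho$ is a bounded upper gradient of $u\in\LIP_{bs}(X)$, then
$E(u)\le\int\rho^2\ud\mu$.
\end{lemma}

The \emph{lower slope} of a Lipschitz function $v$ is
\begin{equation}\label{eq:lip}
\lip^+v(x)=\liminf_{r\downarrow0}\ \sup_{y\in B_r(x)}\frac{v(y)-v(x)}{r}.
\end{equation}
Clearly $0\le\lip^+v\le\Lip_a v$. This is a one-sided form of the lower pointwise Lipschitz
constant, for which the next lemma is well known; see \cite[Section 1]{Che99}.

\begin{lemma}\label{lem:lip}
For every Lipschitz function $v$, the function $\lip^+v$ is an upper gradient of $v$.
\end{lemma}

\begin{proof}
The quantity $\sup_{B_r(x)}v$ is lower semicontinuous in $x$ and left-continuous in $r$.
Hence the lower limit in \eqref{eq:lip} can be taken along rational $r$, and $\lip^+v$ is
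Borel. Let $\gamma$ be a unit-speed curve, and let $t$ be an interior time at which
$v\circ\gamma$ is differentiable. For $0<\lambda<1$ and small $r$, both points
$\gamma(t\pm\lambda r)$ lie in $B_r(\gamma(t))$. Thus
$\lip^+v(\gamma(t))\ge\lambda|(v\circ\gamma)'(t)|$, and we let $\lambda\to1$.
\end{proof}

\subsection{Tangents and blow-ups of curves}\label{sec:tangents}
A \emph{tangent} $(Y,o)$ of $X$ at $x$ is a limit of the spaces $(X,r_j^{-1}d,x)$, for some
scales $r_j\to0$, in one of the two senses below; see \cite{AKP24,BBI01}. Let $\gamma$ be a
Lipschitz curve and $t$ an interior time with $\gamma(t)=x$.
\begin{itemize}
\item[(a)] \emph{Ultratangents.} Fix a non-principal ultrafilter $\omega$ on $\N$. Points of
$Y$ are represented by sequences $(y_j)$ with $d(y_j,x)=O(r_j)$, distances are given by
$\lim_\omega r_j^{-1}d(y_j,y_j')$, and $o$ is the constant sequence $x$. The
\emph{blow-up} of $\gamma$ at $t$ sends $s\in\R$ to the point $\gamma_\infty(s)$
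represented by $(\gamma(t+sr_j))$.
\item[(b)] \emph{Gromov--Hausdorff tangents.} The convergence is realized by maps
$\phi_j\colon B_{R_jr_j}(x)\to Y$, with $R_j\to\infty$ and $\phi_j(x)=o$, such that
$d_Y(\phi_j(p),\phi_j(q))-r_j^{-1}d(p,q)\to0$ uniformly in $p,q$. A \emph{blow-up} is a
pointwise limit $\gamma_\infty(s)=\lim_j\phi_j(\gamma(t+sr_j))$, possibly along a
subsequence of the scales, which we then relabel as $(r_j)$.
\end{itemize}
By metric differentiability \cite{Kir94}, a unit-speed curve satisfies
$d(\gamma(t+h),\gamma(t+k))=|h-k|+o(|h|+|k|)$ for a.e.\ $t$. At such times every blow-up is
an isometric embedding of $\R$ with $\gamma_\infty(0)=o$.

The next lemma restates \eqref{eq:median} in $X$ itself.

\begin{lemma}\label{lem:scale}
Suppose that a blow-up of $\gamma$ at $t$, with scales $(r_j)$, satisfies
\eqref{eq:median}. Then for all $s\in\R$ and all points $y_j\in B_{r_j}(\gamma(t))$,
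\[
\liminf_{j\to\infty}\frac{d(y_j,\gamma(t+sr_j))^2+d(y_j,\gamma(t-sr_j))^2}{r_j^2}\le2+2s^2.
\]
\end{lemma}

\begin{proof}
In case (a), the $\omega$-limit of the quotient is the left-hand side of \eqref{eq:median}
at the point $y$ represented by $(y_j)$, and $d_Y(y,o)\le1$. In case (b), the quotient
differs by $o(1)$ from the left-hand side of \eqref{eq:median} at $y=\phi_j(y_j)$, and
$d_Y(\phi_j(y_j),o)\le1+o(1)$.
\end{proof}

\section{The median inequality and universal infinitesimal Hilbertianity}

This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:median} and of
Corollary \ref{cor:curv}. They rest on the following pointwise estimate, which concerns a
single curve at a single time and involves no measure.

\begin{proposition}\label{prop:key}
Let $f,g$ be Lipschitz functions on $X$, let $\gamma$ be a unit-speed curve, and let
$x=\gamma(t)$. Suppose that $f\circ\gamma$ and $g\circ\gamma$ are differentiable at $t$,
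and that some blow-up of $\gamma$ at $t$ satisfies \eqref{eq:median}. Then
\[
\big|((f+g)\circ\gamma)'(t)\big|^2+\big(\lip^+(f-g)(x)\big)^2
\le2(\Lip_a f(x))^2+2(\Lip_a g(x))^2.
\]
\end{proposition}

\begin{proof}
Write $v=f-g$, $A=((f+g)\circ\gamma)'(t)$ and $B=\lip^+v(x)$, and let $(r_j)$ be the scales
of the blow-up. Since \eqref{eq:lip} is a \emph{lower} limit, whatever these scales are we
can choose $y_j\in B_{r_j}(x)$ with
\[
v(y_j)-v(x)\ge Br_j-o(r_j).
\]
Fix $s\in\R$ and put $p_j=\gamma(t+sr_j)$ and $q_j=\gamma(t-sr_j)$. By differentiability,
\[
[f(x)-f(q_j)]+[g(p_j)-g(x)]=sAr_j+o(r_j).
\]
When we add these two relations, the values at $x$ cancel:
\[
(B+sA)r_j-o(r_j)\le[f(y_j)-f(q_j)]+[g(p_j)-g(y_j)].
\]
Let $a>\Lip_a f(x)$ and $b>\Lip_a g(x)$. As $y_j,p_j,q_j\to x$, for large $j$ the
right-hand side is at most
\[
a\,d(y_j,q_j)+b\,d(y_j,p_j)\le(a^2+b^2)^{1/2}\big(d(y_j,q_j)^2+d(y_j,p_j)^2\big)^{1/2}.
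\]
Dividing by $r_j$ and applying Lemma \ref{lem:scale}, we obtain
\[
B+sA\le(2a^2+2b^2)^{1/2}(1+s^2)^{1/2}\quad\text{for every }s\in\R.
\]
Since $B\ge0$, the supremum of $(B+sA)/(1+s^2)^{1/2}$ over $s$ equals $(A^2+B^2)^{1/2}$.
Hence $A^2+B^2\le2a^2+2b^2$, and we let $a\downarrow\Lip_a f(x)$ and
$b\downarrow\Lip_a g(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:median}]
Let $f,g\in\LIP_{bs}(X)$, and set
\[
\sigma=\lip^+(f-g),\qquad\rho=\big(2(\Lip_a f)^2+2(\Lip_a g)^2-\sigma^2\big)^{1/2}.
\]
The expression under the root is non-negative because $\sigma\le\Lip_a f+\Lip_a g$. Both
functions are bounded and Borel. By Lemma \ref{lem:lip}, $\sigma$ is an upper gradient of
$f-g$. Along any unit-speed curve Proposition \ref{prop:key} applies at a.e.\ time, so
$\rho$ is an upper gradient of $f+g$. For every Radon measure $\mu$ that is finite on
bounded sets, Lemma \ref{lem:ug} now gives
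\begin{equation}\label{eq:lipschitz-case}
E(f+g)+E(f-g)\le\int(\rho^2+\sigma^2)\ud\mu
=2\int(\Lip_a f)^2\ud\mu+2\int(\Lip_a g)^2\ud\mu.
\end{equation}

For $f,g\in W^{1,2}(X,\mu)$, choose $f_n,g_n\in\LIP_{bs}(X)$ converging to $f,g$ in
$L^2(\mu)$, with $\int(\Lip_a f_n)^2\ud\mu\to E(f)$ and $\int(\Lip_a g_n)^2\ud\mu\to E(g)$.
From \eqref{eq:lipschitz-case} and the lower semicontinuity of $E$ we get
\[
E(f+g)+E(f-g)\le2E(f)+2E(g).
\]
The same inequality for the pair $f+g$, $f-g$ reads $4E(f)+4E(g)\le2E(f+g)+2E(f-g)$. Thus
$E$ satisfies the parallelogram law, and $W^{1,2}(X,\mu)$ is a Hilbert space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma$ be a unit-speed curve. For a.e.\ $t$, its blow-up in $Y=Y_{\gamma(t)}$ is an
isometric embedding of $\R$ onto a fibre $\R\times\{z\}$ of a splitting $Y=\R\times Y'$.
After an isometry of the first factor we have $\gamma_\infty(s)=(s,z)$ and $o=(0,z)$. For
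$y=(\tau,w)$, the left-hand side of \eqref{eq:median} equals
\[
(\tau-s)^2+(\tau+s)^2+2\,d_{Y'}(w,z)^2=2\,d_Y(y,o)^2+2s^2.
\]
So Theorem \ref{thm:median} applies.
\end{proof}

\begin{remark}
The hypothesis is used along one curve at a time, and $\rho$ and $\sigma$ are defined
without reference to tangents. For this reason no measurability of the assignment
$x\mapsto Y_x$ is required.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:curv}]
Let $X$ be an $\mathrm{RCD}(K,N)$-space with $N<\infty$, where as usual the reference
measure has full support. Then $X$ has a Gromov--Hausdorff tangent at every point, and
this tangent is a proper space that carries a measure making it an
$\mathrm{RCD}(0,N)$-space; see \cite{GMR15}. By Gigli's theorem \cite{Gig13}, every line in
an $\mathrm{RCD}(0,N)$-space is a splitting line. Hence Theorem \ref{thm:main} applies.

Let $X$ be an Alexandrov space, that is, a complete length space with curvature bounded
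below. Its ultratangents are complete geodesic spaces of non-negative curvature
\cite{AKP24}. In such a space, a median of a geodesic triangle is at least as long as the
corresponding median of the Euclidean comparison triangle. For the triangle with vertices
$y$, $\gamma_\infty(s)$, $\gamma_\infty(-s)$ this is exactly \eqref{eq:median}. Hence
Theorem \ref{thm:median} applies.
\end{proof}

\appendix

\section{Upper gradients and the Cheeger energy}\label{app}

We prove Lemma \ref{lem:ug} in the setting of Section 2, where $X$ may be non-separable. No
novelty is claimed here. The approximation by infima over curves goes back to
\cite[Section 5]{Che99}, and the device of penalizing curves that leave compact sets is
from \cite{EB23}.

\begin{proof}[Proof of Lemma \ref{lem:ug}]
Choose $\chi\in\LIP_{bs}(X)$ with $0\le\chi\le1$ and $\chi=1$ on a neighbourhood of
$\spt u$, and let $Z=\spt\chi$, so that $\mu(Z)<\infty$. Embed $X$ isometrically in a Banach
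space $V$ and extend $u$ to a bounded Lipschitz function on $V$. Since $X$ is complete, $Z$
is closed in $V$. Fix $\varepsilon\in(0,1)$.

\smallskip
\emph{A weight with compact sublevel sets.} By Lusin's theorem there are compact sets
$K_1\subset K_2\subset\dots\subset Z$ such that $\rho|_{K_i}$ is continuous and
$\mu(Z\setminus K_i)\le4^{-i}\varepsilon^2$. Put
\[
h=\rho+\varepsilon+\sum_{i\ge1}\mathbf 1_{Z\setminus K_i}\ \text{ on }Z,
\qquad h=\infty\ \text{ on }V\setminus Z.
\]
Then $\|h-\rho\|_{L^2(Z,\mu)}\le\varepsilon(1+\mu(Z)^{1/2})$. For $c<i$ the set $\{h\le c\}$
is contained in $K_i$, and $h|_{K_i}$ is lower semicontinuous. So all sublevel sets of $h$
are compact, and in particular $h$ is lower semicontinuous on $V$. Consequently the
$n$-Lipschitz functions
\[
h_n(z)=\min\Big\{n,\ \inf_{w\in V}\big(h(w)+n\|z-w\|\big)\Big\}\ge\varepsilon
\]
increase pointwise to $h$.

\smallskip
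\emph{The approximating functions.} For $z\in V$ let
\[
u_n(z)=\inf\Big\{u(\gamma(L))+\int_0^Lh_n(\gamma(t))\ud t\Big\},
\]
where the infimum runs over all $L\ge0$ and all $1$-Lipschitz curves
$\gamma\colon[0,L]\to V$ with $\gamma(0)=z$. Then $\inf u\le u_n\le u_{n+1}\le u$.
Prefixing a segment to a competitor shows that
$|u_n(z)-u_n(w)|\le\|z-w\|\max_{[z,w]}h_n$. Thus $u_n$ is Lipschitz and
$\Lip_a u_n\le h_n\le h$.

\smallskip
\emph{Convergence.} We claim that $u_n(x)\to u(x)$ for every $x\in X$. Choose competitors
$\gamma_n\colon[0,L_n]\to V$ that are within $1/n$ of the infimum defining $u_n(x)$. Then
\[
\varepsilon L_n\le\int_0^{L_n}h_n(\gamma_n(t))\ud t\le M:=2\sup|u|+1.
\]
Along a subsequence, $L_n\to L<\infty$. If $L=0$, then $\gamma_n(L_n)\to x$ and the claim
follows, so assume $L>0$.

Let $0\le t<t+\delta<L$. For large $n$ there is $t_n\in[t,t+\delta]$ with
$h_n(\gamma_n(t_n))\le M/\delta<n$. By the definition of $h_n$, the point $\gamma_n(t_n)$ is
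within distance $(M/\delta+1)/n$ of the compact set $\{h\le M/\delta+1\}\subset Z$. Hence
$\gamma_n(t)$ is within $2\delta$ of this set for all large $n$. As $\delta$ is arbitrarily
small, the sequence $(\gamma_n(t))_n$ is relatively compact, with cluster points in $Z$. By
the Arzel\`a--Ascoli theorem, a further subsequence converges on $[0,L)$ to a $1$-Lipschitz
curve $\gamma$ in $Z$ starting at $x$. It extends continuously to $[0,L]$, and
$\gamma_n(L_n)\to\gamma(L)$.

Since $h_n\ge h_m$ for $n\ge m$, and $h_m$ is bounded and continuous, we have
$\lim_nu_n(x)\ge u(\gamma(L))+\int_0^Lh_m(\gamma(t))\ud t$ for each $m$. Letting
$m\to\infty$ and using $h\ge\rho$ gives
\[
\lim_{n\to\infty}u_n(x)\ge u(\gamma(L))+\int_0^L\rho(\gamma(t))\ud t\ge u(x).
\]
The last step is the upper gradient inequality; it applies because reparametrizing a
$1$-Lipschitz curve by arc length does not increase the integral. Together with $u_n\le u$,
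this proves the claim.

\smallskip
\emph{Conclusion.} The functions $\chi u_n\in\LIP_{bs}(X)$ converge to $\chi u=u$ in
$L^2(\mu)$ by dominated convergence. They vanish outside $Z$, and on $Z$ we have
\[
\Lip_a(\chi u_n)\le h+|u_n|\Lip_a\chi.
\]
The last term tends to zero in $L^2(Z,\mu)$, because $u\Lip_a\chi=0$. Therefore
\[
E(u)^{1/2}\le\|h\|_{L^2(Z,\mu)}\le\|\rho\|_{L^2(\mu)}+\varepsilon(1+\mu(Z)^{1/2}),
\]
and we let $\varepsilon\to0$.
\end{proof}

\end{document}
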